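\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prob}[lemma]{Problem}

\newcommand{\bgam}{\overline{\Gamma}}

\title{A Short Proof that Primitive Groups of Parameter Two\\
are Almost Synchronizing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A permutation group on a finite set is \emph{almost synchronizing} if adjoining
any map of non-uniform kernel produces a semigroup containing a constant.
Ara\'ujo, Bentz and Cameron attached two parameters, $m(G)$ and $M(G)$, to a
primitive non-synchronizing group $G$, and showed that $G$ is almost
synchronizing when $m(G)=2$ and $M(G)\le 1/2$. We give a short, self-contained
proof of their theorem by counting preimages. The proof makes no use of $M(G)$,
so that hypothesis can be dropped, which answers one of their questions.

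\medskip
\noindent\emph{2020 Mathematics Subject Classification}: 20B15, 20M20, 68Q70.
\end{abstract}

\section{Introduction}

Picture a panel of dials hidden behind a cover, each pointing to $1$, $2$ or
$3$, and all wired to the same two buttons. Button $a$ turns every dial one step
around the cycle $1\to2\to3\to1$. Button $b$ moves the dials that point to $1$
on to $2$, and leaves the others alone. Without lifting the cover, you can bring
all the dials into agreement: after $b,a,a,b$ they all point to $2$. Each dial
is a copy of \v{C}ern\'y's three-state automaton, and $baab$ is a \emph{reset
word} for it. Algebraically, a permutation and a singular map have together
generated a constant. We are interested in conditions on the permutations which
guarantee this outcome.

Let $S_n$ and $T_n$ denote the symmetric group and the full transformation
monoid on $X=\{1,\ldots,n\}$, acting on the right. The \emph{rank} of a map is
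the size of its image. Its \emph{kernel} is the partition of $X$ into non-empty
fibres, and is \emph{uniform} if these fibres are of equal size. A group
$G\le S_n$ \emph{synchronizes} $t\in T_n$ if $\langle G,t\rangle$ contains a
constant. The group is \emph{synchronizing} if it synchronizes all singular
maps, and \emph{almost synchronizing} if it synchronizes all maps of non-uniform
kernel. See \cite{acs,cam} for surveys.

Neumann \cite{pmn} showed that, for transitive $G$, the maps of least rank in
$\langle G,t\rangle$ have uniform kernel. This led Ara\'ujo, Bentz and Cameron
\cite{abc} to conjecture that primitive groups are almost synchronizing. The
conjecture holds for groups of permutation rank $3$, by a theorem of Roberson
\cite{rob}, but it is false in general \cite{abcrs}. The main theorem of
\cite{abc}, Theorem~3.5 there, establishes it for the primitive
non-synchronizing groups with $m(G)=2$ and $M(G)\le1/2$. (The parameters are
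defined in the next section. Numbered references to \cite{abc} follow the arXiv
version.)

The proof in \cite{abc}, the only one known to us, replaces $t$ by an auxiliary
map $q$ chosen by an extremal argument. It analyses the kernels of products
$qgq$ and $qhqgq$, shows that more than half of their classes are classes of
$q$, and then contradicts the bound on $M(G)$.

Our goal is to prove the theorem directly from the fibres of $t$. We regard the
kernel classes of the maps of least rank as the lines of a geometry, and add up
the sizes of the fibres of $t$ along a line. There is no auxiliary map, and no
hypothesis on $M(G)$ is needed. In particular, Problem~10.2 of \cite{abc} has a
positive answer.

Several ingredients are known, although we prove all of them here.
Lemma~\ref{lines}(b) is due to Neumann \cite{pmn}, and Lemma~\ref{meet} is in
substance Lemma~3.2 of \cite{abc}. The idea that a non-singleton fibre must be a
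whole line appears, for the auxiliary map, in Lemmas~3.3 and~3.4 of \cite{abc}.
Taking preimages of maximal collapsible sets and comparing their sizes is a
device familiar from the work of Friedman \cite{fri} and Kari \cite{kari} on
road colouring. Our contribution is the way these ideas are combined in the
proof of Theorem~\ref{main}.

\section{Notation and preliminary results}

From now on $G\le S_n$ is primitive, as it is in \cite{abc}. We write $At^{-1}$
for the full preimage of a set or point $A$ under a map $t$.

We first recall the parameters. Let $P$ be a partition of $X$ with $1<|P|<n$. A
set $S\subseteq X$ is a \emph{$G$-regular section} for $P$ if each translate
$Sg$, for $g\in G$, has exactly one point in each part of $P$. When such a set
exists, $P$ is a \emph{non-synchronizing partition}. Let $\bgam_S$ be the graph
on $X$ in which two distinct points are adjacent when no translate of $S$
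contains both. For a part $T$ of $P$, put
\[
m(S,T)=1+\max_{z\in X\setminus T}
\bigl|\{x\in T : x \text{ is adjacent to } z \text{ in } \bgam_S\}\bigr|.
\]
Then $m(G)$ is the largest value of $m(S,T)$ over all choices of $P$, $S$
and $T$. The second parameter $M(G)$, which our proof does not use, is the
largest proportion of parts shared by two distinct non-synchronizing partitions
with the same number of parts.

Now let $U$ be a subsemigroup of $T_n$ which contains $G$ and some singular map,
but no constant. Let $k$ be the least rank of an element of $U$, and put
$p=n/k$. Then $1<k<n$, and so $1<p<n$. A \emph{line} is a kernel class of an
element of $U$ of rank $k$. Fix $f\in U$ of rank $k$, and let $S=Xf$.

\begin{lemma}\label{lines}
With this notation, the following hold.
\begin{enumerate}
\item[(a)] If $L$ is a line and $u\in U$, then $Lu^{-1}$ is a line. In
particular, $G$ permutes the lines.
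\item[(b)] The set $S$ is a $G$-regular section for the kernel of each element
of $U$ of rank $k$, and each line has $p$ points.
\item[(c)] Each point is on at least two lines, and the graph on $X$ which joins
points on a common line is connected.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e\in U$ have rank $k$, let $x\in Xe$, and let $L=xe^{-1}$.

(a) Since $Xue\subseteq Xe$, the minimality of $k$ gives $Xue=Xe$. So $ue$ has
rank $k$, and $Lu^{-1}=x(ue)^{-1}$ is one of its kernel classes.

(b) For $g\in G$ we likewise have $Sge=Xfge=Xe$. Hence the $k$-set $Sg$ meets
each of the $k$ kernel classes of $e$, and so meets each exactly once. Now count
the pairs $(s,g)\in S\times G$ with $sg\in L$. Each $g$ occurs in one pair and,
by transitivity, each $s$ occurs in $|L|\,|G|/n$ pairs. Thus
$|G|=k|L|\,|G|/n$, that is, $|L|=p$.

(c) The lines cover $X$, and by (a) and transitivity all points are on the same
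number of lines. If that number were $1$, the lines would form a $G$-invariant
partition into parts of size $p$, contrary to primitivity. The components of the
graph do form a $G$-invariant partition, with parts of size at least $p>1$, so
there is only one component.
\end{proof}

\section{The main result}

We keep the notation of the previous section. The hypothesis on $m(G)$ enters
only through the following observation.

\begin{lemma}\label{meet}
If $m(G)=2$, then distinct lines have at most one point in common.
\end{lemma}

\begin{proof}
By Lemma~\ref{lines}(b), each line is a part of a partition with $G$-regular
section $S$, and hence is a clique of $\bgam_S$. Suppose that distinct lines $L$
and $L'$ share two points. As $|L|=|L'|$, there is a point $z\in L'\setminus L$,
and $z$ is adjacent to both shared points. So $m(S,L)\ge3$, a contradiction.
\end{proof}

\begin{theorem}\label{main}
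Let $G\le S_n$ be a primitive non-synchronizing group with $m(G)=2$. Then
$\langle G,t\rangle$ contains a constant for every $t\in T_n$ of non-uniform
kernel. In other words, $G$ is almost synchronizing.
\end{theorem}

\begin{proof}
Let $t$ be a singular map such that $U=\langle G,t\rangle$ contains no constant.
We must show that the kernel of $t$ is uniform. Put $w(x)=|xt^{-1}|$ for
$x\in X$. By Lemma~\ref{lines}(a) and (b), every line $L$ satisfies
\begin{equation}\label{sum}
\sum_{x\in L}w(x)=|Lt^{-1}|=p=|L|.
\end{equation}

Given $x\in X$, choose distinct lines $L,L'$ through $x$, by
Lemma~\ref{lines}(c). Then $L\cap L'=\{x\}$ by Lemma~\ref{meet}, so
\[
xt^{-1}=Lt^{-1}\cap L't^{-1}.
\]
The two sets on the right are lines, so they coincide or share at most one
point. Hence $w(x)\in\{0,1,p\}$.

Suppose that $w(x)=1$ for some $x$, and let $L$ be any line through $x$.
By \eqref{sum}, $w$ cannot take the value $p$ on $L$. So the $p$ terms of the
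sum are at most $1$, and therefore all equal $1$. The connectedness in
Lemma~\ref{lines}(c) now gives $w=1$ on all of $X$, which is impossible because
$t$ is singular.

Thus $w$ takes only the values $0$ and $p$, and every kernel class of $t$ has
size $p$.
\end{proof}

\section{Examples}

Nothing in this section is needed for Theorem~\ref{main}.

\paragraph{Symplectic groups}
Let $G=\mathrm{PSp}(4,q)$, with $q$ even, act on the points of projective
$3$-space. It is shown in \cite[Section~4]{abc} that $m(G)=2$. To verify that
$M(G)\le1/2$, the authors then use a duality of the generalized quadrangle and
Glynn's bound on the intersection of two ovoids. Theorem~\ref{main} makes this
second step unnecessary.

\paragraph{Complements of Hamming graphs}
The proof of Theorem~\ref{main} applies unchanged to a singular element $t$ of
any semigroup $U$ as in Section~2 whose lines satisfy the conclusion of
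Lemma~\ref{meet}. It shows that $t$ has rank $k$.

For instance, take $d\ge2$ and $q\ge3$, and join two words in $\mathbb{Z}_q^d$
when they differ in at least two coordinates. Let $U$ be the endomorphism monoid
of this graph; it contains the primitive group $S_q\wr S_d$. The words with
coordinate sum zero form a clique of size $q^{d-1}$, and adjusting the last
coordinate gives an endomorphism onto this clique. So $k=q^{d-1}$ and $p=q$.
A line is an independent set of size $q$, and hence consists of the $q$ words
with prescribed entries in some $d-1$ coordinates. Two distinct such sets share
at most one word. Therefore every singular endomorphism has rank $q^{d-1}$, and
we recover a theorem of Schaefer \cite[Theorem~1.2]{sch}.

\section{Problems}

Theorem~\ref{main} removes the need for the bound on $M(G)$, but does not decide
whether that bound holds automatically. So we leave open Problem~10.1 of
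\cite{abc}.

\begin{prob}
Is there a primitive group with $m(G)=2$ and $M(G)>1/2$?
\end{prob}

In view of the counterexamples in \cite{abcrs}, the theorem cannot extend to all
values of $m(G)$.

\begin{prob}
What is the least value of $m(G)$ for a primitive group $G$ which is not almost
synchronizing?
\end{prob}

\begin{thebibliography}{99}

\bibitem{abc}
J. Ara\'ujo, W. Bentz and P. J. Cameron,
Groups synchronizing a transformation of non-uniform kernel,
\emph{Theoret. Comput. Sci.} \textbf{498} (2013), 1--9; arXiv:1205.0682.

\bibitem{abcrs}
J. Ara\'ujo, W. Bentz, P. J. Cameron, G. Royle and A. Schaefer,
Primitive groups, graph endomorphisms and synchronization,
\emph{Proc. London Math. Soc.} \textbf{113} (2016), 829--867.

\bibitem{acs}
J. Ara\'ujo, P. J. Cameron and B. Steinberg,
Between primitive and $2$-transitive: Synchronization and its friends,
\emph{EMS Surv. Math. Sci.} \textbf{4} (2017), 101--184.

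\bibitem{cam}
P. J. Cameron,
Synchronizing groups and weakly perfect graphs: a survey,
arXiv:2609.12811 (2026).

\bibitem{fri}
J. Friedman,
On the road coloring problem,
\emph{Proc. Amer. Math. Soc.} \textbf{110} (1990), 1133--1135.

\bibitem{kari}
J. Kari,
Synchronizing finite automata on Eulerian digraphs,
\emph{Theoret. Comput. Sci.} \textbf{295} (2003), 223--232.

\bibitem{pmn}
P. M. Neumann,
Primitive permutation groups and their section-regular partitions,
\emph{Michigan Math. J.} \textbf{58} (2009), 309--322.

\bibitem{rob}
D. E. Roberson,
Homomorphisms of strongly regular graphs,
\emph{Algebr. Comb.} \textbf{2} (2019), 481--497.

\bibitem{sch}
A. Schaefer,
Endomorphisms of the Hamming graph and related graphs,
arXiv:1602.02186 (2016).

\end{thebibliography}

\end{document}
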